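\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ques}{Question}[section]

\def\R{{\mathbb R}}

\numberwithin{equation}{section}

\begin{document}

\title[Parabolic Choquard-Pekar Inequalities]{A Short Proof of Initial
Pointwise Bounds and Blow-up for Parabolic Choquard-Pekar Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Taliaferro's bounds as
$t\to0^+$ for nonnegative solutions
$u\in C^{2,1}\cap L^\lambda(\R^n\times(0,T))$ of
\[
0\le u_t-\Delta u\le(\Phi^{\alpha/n}*u^\lambda)u^\sigma
\quad\text{in }\Omega\times(0,T),
\]
where $\Phi$ is the heat kernel. One estimate at a maximum point of a
weighted copy of $u$ treats all $\lambda>0$. It requires no iteration,
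and it also applies at critical exponents which were left open. The
arbitrarily large solutions which exist for supercritical exponents are
likewise obtained from one construction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the initial growth of nonnegative functions
\begin{equation}\label{1.1}
u\in C^{2,1}(\R^n\times(0,T))\cap L^\lambda(\R^n\times(0,T)),\quad n\ge1,
\end{equation}
for which
\begin{equation}\label{1.2}
0\le Hu\le(\Phi^{\alpha/n}*u^\lambda)u^\sigma\quad\text{in }\Omega\times(0,T).
\end{equation}
Here $Hu=u_t-\Delta u$, the set $\Omega\subset\R^n$ is open, and
\[
\Phi(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}\ \text{ for }t>0,\qquad
\Phi(x,t)=0\ \text{ for }t\le0.
\]
Convolutions are taken over $\R^n\times(0,T)$. We write $N=n+2$ and assume
throughout that $0<\alpha<N$, $\lambda>0$, $\sigma\ge0$, and $T>0$.

The problem \eqref{1.1},\eqref{1.2} was introduced by Taliaferro
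\cite{T2017} as a parabolic analogue of the Choquard-Pekar equation. It
followed his work \cite{T2011} on the local inequalities
$0\le Hu\le u^p$ and his work with Ghergu \cite{GT} on isolated
singularities in the elliptic case. The question addressed in
\cite{T2017} is this.

\begin{ques}\label{ques1}
For which $\alpha$, $\lambda$, and $\sigma$ is there a function $\varphi$
such that $\max_Ku(\cdot,t)=O(\varphi(t))$ as $t\to0^+$ whenever $u$ is a
nonnegative solution of \eqref{1.1},\eqref{1.2} and $K\subset\Omega$ is
compact? How small can $\varphi$ be?
\end{ques}

To describe the answer, let $a^+=\max\{a,0\}$ and put
\begin{equation}\label{1.3}
\kappa=\min\{n,N/\lambda\},\qquad\theta=\kappa\lambda+\alpha-N.
\end{equation}
The two threshold functions of \cite{T2017} can then be written as
\begin{equation}\label{1.4}
g_\alpha(\lambda)=\Bigl(1+\frac{2-\theta^+}{\kappa}\Bigr)^+,\qquad
G_\alpha(\lambda)=\Bigl(1+\frac{2-\theta}{\kappa}\Bigr)^+.
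\end{equation}
Explicitly,
\[
G_\alpha(\lambda)=
\begin{cases}
\frac{2N-\alpha}{n}-\lambda&\text{if }\lambda<\frac Nn,\\[2pt]
\bigl(1-\frac{\alpha-2}{N}\lambda\bigr)^+&\text{if }\lambda\ge\frac Nn,
\end{cases}
\qquad
g_\alpha(\lambda)=
\begin{cases}
\frac Nn&\text{if }\lambda<\frac{N-\alpha}{n},\\[2pt]
G_\alpha(\lambda)&\text{if }\lambda\ge\frac{N-\alpha}{n}.
\end{cases}
\]
Theorems \ref{thm1.1}--\ref{thm1.3} below are due to Taliaferro and are
numbered as in \cite{T2017}. The first is the main result.

\begin{thm}\label{thm1.1}
Let $0\le\sigma<g_\alpha(\lambda)$. If $u$ is a nonnegative solution of
\eqref{1.1},\eqref{1.2} and $K\subset\Omega$ is compact, then as
$t\to0^+$
\begin{equation}\label{1.5}
\max_{x\in K}u(x,t)=
\begin{cases}
O(t^{-n/2})&\text{if }\lambda<N/n,\\
o(t^{-N/(2\lambda)})&\text{if }\lambda\ge N/n.
\end{cases}
\end{equation}
\end{thm}

The solution $u=\Phi$ shows that the first exponent in \eqref{1.5} is
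sharp. The next theorem does the same for the second.

\begin{thm}\label{thm1.2}
Let $\lambda\ge N/n$, $0<\varepsilon<1$, and
$\gamma=(N-\varepsilon)/(2\lambda)$. Then $Hu=0$ has a positive solution
$u\in C^\infty(\R^n\times(0,\infty))$ which lies in
$L^\lambda(\R^n\times(0,T))$ for every $T>0$ and satisfies
$u(0,t)=t^{-\gamma}$ for $t>0$.
\end{thm}

Above the graph of $G_\alpha$ every proposed bound fails.

\begin{thm}\label{thm1.3}
Let $\sigma>G_\alpha(\lambda)$. For each function
$\varphi:(0,1)\to(0,\infty)$, the problem \eqref{1.1},\eqref{1.2} with
$\Omega=\R^n$ and $T=1$ has a positive $C^\infty$ solution $u$ such that
$u(0,t)\ne O(\varphi(t))$ as $t\to0^+$.
\end{thm}

Our proofs also decide what happens at every point of the graph of
$g_\alpha$ except the one where $\lambda=(N-\alpha)/n$.

\begin{thm}\label{thm1.4}
Let $\sigma=g_\alpha(\lambda)$.
\begin{enumerate}
\item[(i)] If $(\alpha-2)\lambda\le N$ and $\lambda\ne(N-\alpha)/n$, then
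the conclusion of Theorem \ref{thm1.1} holds.
\item[(ii)] If $(\alpha-2)\lambda>N$, then the conclusion of Theorem
\ref{thm1.3} holds.
\end{enumerate}
\end{thm}

Part (ii), and part (i) for $\lambda<(N-\alpha)/n$, make up
\cite[Theorem 1.4]{T2017}. The rest of part (i) appears to be new.
Question \ref{ques1} is also left open in \cite{T2017} in the triangle
between the graphs of $g_\alpha$ and $G_\alpha$. We answer it in part of
that triangle in Remark \ref{rem4.1}.

In \cite{T2017} the proof of Theorem \ref{thm1.1} is divided into three
ranges of $\lambda$. The first is reduced to a theorem of \cite{T2011},
whose proof uses Moser's iteration. Each of the other two has its own
iteration, based on a representation formula for supertemperatures and on
$L^p$-$L^q$ estimates for heat potentials. We use none of these results.
Instead we move from a point where $u$ is large to a nearby point where
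$u$ is comparable to $\rho^{-\kappa}$ and is almost maximal on a cylinder
of radius $2\rho$. Near that point the right side of \eqref{1.2} is at
most $C\rho^{-\kappa-2}$, and one application of a linear estimate
finishes the proof.

The ingredients are classical. Maximizing against a power of the distance
to the boundary is a standard device in $\varepsilon$-regularity theory;
see Schoen \cite{Sch}, Struwe \cite{Str}, and Wehrheim \cite{W}. The
doubling lemma used for initial blow-up rates by Pol\'a\v cik, Quittner,
and Souplet \cite{PQS} is a close relative. We split the convolution at a
well chosen radius as in Hedberg \cite{H} and Adams \cite{A}. The mass
bound \eqref{2.5} and the idea of its proof are in
\cite[Lemma 2.1]{T2011}. From \cite{T2017} we take the example in Theorem
\ref{thm1.2} and the idea of producing peaks as heat potentials of
concentrated sources.

Section \ref{sec2} contains three linear lemmas. Theorems \ref{thm1.1},
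\ref{thm1.2}, and \ref{thm1.4}(i) are proved in Section \ref{sec3}, and
Theorems \ref{thm1.3} and \ref{thm1.4}(ii) in Section \ref{sec4}.

We write $B_r=B_r(0)$. For $z=(x,t)$ we let
\[
\|z\|=\max\{|x|,|t|^{1/2}\},\qquad
Q_r(z)=\overline{B_r(x)}\times[t-r^2,t].
\]
Note that $\|\cdot\|$ obeys the triangle inequality, that
$|Q_r(z)|=C(n)r^N$, and that
\begin{equation}\label{1.6}
\Phi(z)\le C(n)\|z\|^{-n}.
\end{equation}
Solutions are extended by zero to $t\le0$. The letters $C$ and $c$ stand
for positive constants which may change from line to line.

\begin{rem}\label{rem1.1}
The kernel $\Phi^{\alpha/n}$ enters the proofs only through its parabolic
homogeneity, its vanishing for $t\le0$, the upper bound
$C\|z\|^{-\alpha}$, and the lower bound $ct^{-\alpha/2}$ on sets of the
form $|x|^2\le Ct$. So, as in \cite{T2017}, it may be replaced with any
kernel $c_1t^{-\alpha/2}e^{-c_2|x|^2/t}\chi_{\{t>0\}}$ with $c_1,c_2>0$,
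for instance the fundamental solution of
$(\partial_t-\Delta)^{(N-\alpha)/2}$.
\end{rem}

\section{Preliminary Lemmas}\label{sec2}

We begin with a local form of Duhamel's formula.

\begin{lem}\label{lem2.1}
Let $B=B_r(x_0)$ and $\tau<t$. Suppose $u$ is $C^{2,1}$, $u\ge0$, and
$Hu\ge0$ in a neighborhood of $\overline B\times[\tau,t]$. Then for
$|x-x_0|\le r/2$,
\begin{equation}\label{2.1}
\begin{split}
u(x,t)\le{}&\int_B\Phi(x-y,t-\tau)u(y,\tau)\,dy
+\frac{C(n)}{r^N}\int_\tau^t\!\!\int_Bu\,dy\,ds\\
&+\int_\tau^t\!\!\int_B\Phi(x-y,t-s)Hu(y,s)\,dy\,ds.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Choose $\eta\in C_0^\infty(B)$ with $0\le\eta\le1$, $\eta=1$ on
$B_{3r/4}(x_0)$, and $r|\nabla\eta|+r^2|\Delta\eta|\le C(n)$. The function
$\Gamma(y,s)=\Phi(x-y,t-s)$ satisfies $\Gamma_s=-\Delta\Gamma$ for $s<t$,
so integration by parts gives
\[
\frac{d}{ds}\int\eta\Gamma u\,dy=\int\eta\Gamma\,Hu\,dy
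+\int(\Gamma\Delta\eta+2\nabla\eta\cdot\nabla\Gamma)u\,dy.
\]
The expression in parentheses vanishes unless $|x-y|\ge r/4$. It is at
most $C(n)r^{-N}$, because $\Gamma\le C|x-y|^{-n}$ and
$|\nabla\Gamma|\le C|x-y|^{-n-1}$. Now integrate over $\tau<s<t$ and note
that $\int\eta\Gamma u\,dy\to u(x,t)$ as $s\to t^-$.
\end{proof}

The next lemma contains all that we need from \eqref{1.1} and the first
inequality in \eqref{1.2}.

\begin{lem}\label{lem2.2}
Suppose $u\ge0$ satisfies \eqref{1.1} with $T>1$, and $Hu\ge0$ in
$B_8\times(0,T)$. Then there are constants $C>0$ and $A\ge0$, with $A=0$
if $\lambda\ge N/n$, and a function $\omega(t)$ tending to zero as
$t\to0^+$, such that for all $z=(x,t)\in\overline{B_2}\times(0,1)$,
\begin{alignat}{2}
\iint_{Q_r(z)}u^\lambda&\le Cr^{N-\kappa\lambda}
&&\text{for }0<r\le1,\label{2.2}\\
u(z)&\le At^{-\kappa/2}+\omega(t)r^{-\kappa}+r^2\max_{Q_r(z)}Hu\qquad
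&&\text{for }0<r<\sqrt t.\label{2.3}
\end{alignat}
\end{lem}

\begin{proof}
Since $\int\Phi(y,s)\,dy=1$ for $s>0$, we have for $0<r<\sqrt t$ that
\begin{equation}\label{2.4}
\iint_{Q_r(z)}\Phi(z-\zeta)Hu(\zeta)\,d\zeta\le r^2\max_{Q_r(z)}Hu.
\end{equation}

\noindent\textbf{Case I.} Suppose $\lambda\ge N/n$. Then
$\kappa\lambda=N$, so \eqref{2.2} follows from \eqref{1.1}. Apply
\eqref{2.1} with $B=B_r(x)$ and average over $\tau\in(t-r^2,t-r^2/2)$. For
these $\tau$ we have $\Phi(x-y,t-\tau)\le Cr^{-n}$. Hence by \eqref{2.4}
and H\"older's inequality,
\[
u(z)-r^2\max_{Q_r(z)}Hu\le\frac{C}{r^N}\iint_{Q_r(z)}u
\le Cr^{-N/\lambda}\|u\|_{L^\lambda(\R^n\times(0,t))}.
\]
The last norm tends to zero with $t$, which proves \eqref{2.3} with $A=0$.
\medskip

\noindent\textbf{Case II.} Suppose $\lambda<N/n$, so that $\kappa=n$. The
$C^2$ function $\psi(y)=((49-|y|^2)^+)^3$ has $\Delta\psi\ge0$ near
$|y|=7$. Thus $\Delta\psi\ge-k\psi$ in $\R^n$ for some $k>0$, and
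\[
\frac{d}{ds}\Bigl(e^{ks}\int u\psi\,dy\Bigr)
=e^{ks}\int\bigl(\psi Hu+(\Delta\psi+k\psi)u\bigr)dy\ge\int\psi Hu\,dy.
\]
Integrating over $\tau<s<1$ we find
\begin{equation}\label{2.5}
\sup_{0<\tau<1}\int_{B_6}u(y,\tau)\,dy+\int_0^1\!\!\int_{B_6}Hu\,dy\,ds<\infty.
\end{equation}
Therefore \eqref{2.1} with $B=B_6$ gives, for $|x|\le3$ and $0<\tau<t<1$,
\begin{equation}\label{2.6}
u(z)\le C+\int_{B_6}\Phi(x-y,t-\tau)u(y,\tau)\,dy
+\iint_{B_6\times(0,t)}\Phi(z-\zeta)Hu(\zeta)\,d\zeta.
\end{equation}

To prove \eqref{2.3}, take $\tau=t/2$. By \eqref{2.5} the first two terms
on the right add up to at most $At^{-n/2}$. In the last term, use
\eqref{2.4} on $Q_r(z)$ and \eqref{1.6} outside it. We obtain \eqref{2.3}
with $\omega(t)=C\int_0^t\int_{B_6}Hu$, which tends to zero by
\eqref{2.5}.

To prove \eqref{2.2}, let $p=\max\{\lambda,1\}<N/n$. For $s>0$ we have
$\int\Phi(y,s)^p\,dy=Cs^{-n(p-1)/2}$, which is nonincreasing and
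integrable at $s=0$. So every translate of $\Phi$ has norm at most
$Cr^{N/p-n}$ in $L^p(Q_r(z))$. By \eqref{2.6}, on
$\overline{B_3}\times(\tau,1)$ we have $u\le C+\Phi*\mu_\tau$, where
$\mu_\tau$ is a positive measure on $\R^n\times\R$ whose mass, by
\eqref{2.5}, is bounded independently of $\tau$. Using Minkowski's
inequality on $Q_r(z)\cap\{s>\tau\}$ and letting $\tau\to0^+$, we get
\[
\|u\|_{L^p(Q_r(z))}\le Cr^{N/p}+Cr^{N/p-n}\le Cr^{N/p-n}
\quad\text{for }|x|\le2,\ 0<r\le1.
\]
This is \eqref{2.2} if $\lambda\ge1$, and it implies \eqref{2.2} by
H\"older's inequality if $\lambda<1$.
\end{proof}

The last lemma is used only in Section \ref{sec4}.

\begin{lem}\label{lem2.3}
Suppose $\ell:(0,1)\to\R$ is $1$-Lipschitz and $0<\ell(t)\le t$. For
$i=1,2$ let
\[
D_i=\{(x,t)\in\R^n\times(0,1):|x|^2\le i\,\ell(t)\}.
\]
Let $a>0$, $\nu\ge0$, and let $h\ge0$ be a measurable function on
$\R^n\times(0,1)$ with $h\ge\ell^{-\nu/2}$ in $D_1$. Then
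\[
\Phi^{a/n}*h\ge c\,\ell^{(N-a-\nu)/2}\quad\text{in }D_2,
\]
where $c=c(n,a,\nu)>0$.
\end{lem}

\begin{proof}
Fix $(x,t)\in D_2$, write $l=\ell(t)$, and let $E$ be the set of $(y,s)$
with $|y|^2\le l/2$ and $l/4\le t-s\le l/2$. On $E$ we have $s>0$ and
$l/2\le\ell(s)\le3l/2$. Hence $E\subset D_1$, and on $E$ both
$h\ge cl^{-\nu/2}$ and $\Phi(x-y,t-s)\ge cl^{-n/2}$. Since
$|E|=cl^{N/2}$, the lemma follows.
\end{proof}

\section{The case $\sigma\le g_\alpha(\lambda)$}\label{sec3}

In this section and the next we put
\begin{equation}\label{3.1}
\beta=2+\kappa(1-\sigma).
\end{equation}
By \eqref{1.4}, we have $\beta>\theta^+$ in Theorem \ref{thm1.1}, while
$\beta=\theta^+$ and $\theta\ne0$ in Theorem \ref{thm1.4}(i). Both are
therefore contained in the following theorem.

\begin{thm}\label{thm3.1}
Suppose $\beta\ge\theta^+$ and $(\beta,\theta)\ne(0,0)$. Then every
nonnegative solution $u$ of \eqref{1.1},\eqref{1.2} satisfies \eqref{1.5}
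for every compact $K\subset\Omega$.
\end{thm}

\begin{proof}
If $a\in\Omega$ and $\delta>0$ is small, then $u(a+\delta x,\delta^2t)$
solves \eqref{1.1},\eqref{1.2} with $B_8$ and $T/\delta^2>1$ in place of
$\Omega$ and $T$. Indeed, the rescaling only multiplies the right side of
\eqref{1.2} by $\delta^{N+2-\alpha}\le1$. As finitely many balls
$B_\delta(a)$ cover $K$, we may assume $\Omega=B_8$, $T>1$, and
$K=\overline{B_1}$.

Let $A$ and $\omega$ be given by Lemma \ref{lem2.2}. Suppose $L>0$ and
there are points $z_0=(x_0,t_0)\in\overline{B_1}\times(0,1)$, with $t_0$
arbitrarily small, at which
\begin{equation}\label{3.2}
u(z_0)\ge Lt_0^{-\kappa/2}.
\end{equation}
We show that $L\le2^\kappa A$. Since $A=0$ when $\lambda\ge N/n$, this
proves \eqref{1.5}. The constants $C$ below may depend on $u$ and $L$, but
not on $z_0$.
\medskip

\noindent\textbf{Step 1.} We choose a point and a scale. Let
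$R=\sqrt{t_0}/2$ and $d(z)=R-\|z-z_0\|$. Let $z_1=(x_1,t_1)$ maximize
$d^\kappa u$ over the compact cylinder
$Q_R(z_0)\subset\overline{B_2}\times[3t_0/4,t_0]$. By \eqref{3.2},
\[
d(z_1)^\kappa u(z_1)\ge R^\kappa u(z_0)\ge2^{-\kappa}L.
\]
In particular $u(z_1)\ge u(z_0)$. Define $\rho>0$ by
$u(z_1)=L(8\rho)^{-\kappa}$. Then $4\rho\le d(z_1)\le R$. Thus
$Q_{2\rho}(z_1)\subset Q_R(z_0)$ and $d\ge d(z_1)/2$ in $Q_{2\rho}(z_1)$.
By the choice of $z_1$,
\begin{equation}\label{3.3}
u\le2^\kappa u(z_1)=C\rho^{-\kappa}\quad\text{in }Q_{2\rho}(z_1).
\end{equation}

\noindent\textbf{Step 2.} We bound $Hu$ near $z_1$. Let
$z\in Q_\rho(z_1)$, so that $Q_\rho(z)\subset Q_{2\rho}(z_1)$. By
\eqref{1.6}, the identity
$\|\zeta\|^{-\alpha}=\alpha\int_{\|\zeta\|}^\infty r^{-\alpha-1}\,dr$, and
Fubini's theorem,
\[
(\Phi^{\alpha/n}*u^\lambda)(z)
\le C\int_0^\infty\Bigl(\iint_{Q_r(z)}u^\lambda\Bigr)\frac{dr}{r^{\alpha+1}}.
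\]
Estimate the inner integral by \eqref{3.3} for $r<\rho$, by \eqref{2.2}
for $\rho<r<1$, and by \eqref{1.1} for $r>1$. Since $0<\alpha<N$, we get
\[
(\Phi^{\alpha/n}*u^\lambda)(z)
\le C\Bigl(\rho^{-\theta}+\int_\rho^1\frac{dr}{r^{\theta+1}}+1\Bigr)
\le C\rho^{-\beta}.
\]
For the last inequality, use $r^{-\theta}\le r^{-\beta}$ on $(0,1)$ if
$\beta>0$, and $\theta<0$ if $\beta=0$. Now \eqref{1.2}, \eqref{3.3}, and
\eqref{3.1} give
\begin{equation}\label{3.4}
Hu\le C\rho^{-\beta-\kappa\sigma}=C\rho^{-\kappa-2}\quad\text{in }Q_\rho(z_1).
\end{equation}

\noindent\textbf{Step 3.} Fix $\varepsilon\in(0,1)$ and apply \eqref{2.3}
at $z_1$ with $r=\varepsilon\rho<\sqrt{t_1}$. By \eqref{3.4},
\[
u(z_1)\le At_1^{-\kappa/2}
+\bigl(\omega(t_1)\varepsilon^{-\kappa}+C\varepsilon^2\bigr)\rho^{-\kappa}.
\]
Divide by $u(z_1)=L(8\rho)^{-\kappa}$. Since $t_1\ge t_0/4$ and
$u(z_1)\ge Lt_0^{-\kappa/2}$, we obtain
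\[
1\le\frac{2^\kappa A}{L}+C\omega(t_1)\varepsilon^{-\kappa}+C\varepsilon^2,
\]
with $C$ independent of $z_0$ and $\varepsilon$. Letting $t_0\to0^+$ and
then $\varepsilon\to0^+$ yields $L\le2^\kappa A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
We have $2\gamma<n<2\gamma\lambda$, so
$|y|^{-2\gamma}\in L^1(\R^n)+L^\lambda(\R^n)$. Hence
\[
u(x,t)=c\int_{\R^n}\Phi(x-y,t)|y|^{-2\gamma}\,dy
\]
is a smooth positive solution of $Hu=0$, and $u(\cdot,1)\in L^\lambda(\R^n)$
by Young's inequality. Choose $c$ so that $u(0,1)=1$. Since
$u(x,t)=t^{-\gamma}u(x/\sqrt t,1)$, we have $u(0,t)=t^{-\gamma}$ and
$\int u(x,t)^\lambda\,dx=Ct^{-1+\varepsilon/2}$, which is integrable on
$(0,T)$.
\end{proof}

\section{The case $\sigma>G_\alpha(\lambda)$}\label{sec4}

If $\sigma>G_\alpha(\lambda)$ then $\beta<\theta$ by \eqref{1.4}. The same
is true in Theorem \ref{thm1.4}(ii), where $\lambda>N/n$, $\sigma=0$, and
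$\beta=2+N/\lambda<\alpha=\theta$. So Theorems \ref{thm1.3} and
\ref{thm1.4}(ii) are consequences of the next result.

\begin{thm}\label{thm4.1}
If $\beta<\theta$, then the conclusion of Theorem \ref{thm1.3} holds.
\end{thm}

\begin{proof}
The hypothesis says that $\kappa(\lambda+\sigma-1)>N+2-\alpha$. Hence
$\lambda+\sigma>1$ and
\begin{equation}\label{4.1}
0<b:=\frac{N+2-\alpha}{\lambda+\sigma-1}<\kappa=\min\{n,N/\lambda\}.
\end{equation}
For $j\ge1$ choose $\varepsilon_j\in(0,2^{-j})$ such that
$\varepsilon_j^{-b/2}\ge j\varphi(2^{-j})$, and let
\[
\ell(t)=\inf_{j\ge1}\bigl(\varepsilon_j+|t-2^{-j}|\bigr),\qquad0<t<1.
\]
This function is $1$-Lipschitz. The terms in the infimum are positive and
converge to $t$, so $0<\ell(t)\le t$. Moreover, $\ell(t)$ is at least the
distance from $t$ to the set $\{2^{-j}:j\ge0\}$. Thus for $0<\delta<1$,
\begin{equation}\label{4.2}
\int_0^1\ell^{-\delta}\,dt\le C\sum_{j\ge0}2^{-j(1-\delta)}<\infty,
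\end{equation}
and for $\delta\le0$ the integral is finite because $\ell\le1$.

Let $D_1$ and $D_2$ be as in Lemma \ref{lem2.3}. Since $\ell$ is continuous
and positive, a partition of unity provides
$f\in C^\infty(\R^n\times(0,1))$ with
\[
\ell^{-(b+2)/2}\chi_{D_1}\le f\le2\ell^{-(b+2)/2}\chi_{D_2}.
\]
We claim that a constant multiple of $u=\Phi*f$ has the required
properties.
\medskip

\noindent\textbf{Step 1.} We verify \eqref{1.1}. By \eqref{4.2},
\[
\iint f^q\le C\int_0^1\ell^{(n-q(b+2))/2}\,dt<\infty
\quad\text{for }1\le q<\frac{N}{b+2},
\]
and this range is nonempty because $b<n$. In particular $f$ is integrable.
It is also smooth and vanishes for $|x|^2>2$. Hence $u$ is a positive
$C^\infty$ solution of $Hu=f$ in $\R^n\times(0,1)$.

Since $\Phi\in L^k(\R^n\times(0,1))$ for $1\le k<N/n$, Young's inequality
gives $u\in L^p(\R^n\times(0,1))$ whenever
\[
1\ge\frac1p>\frac{b+2}{N}+\frac nN-1=\frac bN.
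\]
If $\lambda\ge1$ we can take $p=\lambda$, by \eqref{4.1}. If $\lambda<1$,
we take $p=1$ and note that $u\le C\|f\|_{L^1}e^{-|x|^2/32}$ for
$|x|\ge3$. In both cases $u\in L^\lambda(\R^n\times(0,1))$.
\medskip

\noindent\textbf{Step 2.} We verify \eqref{1.2} and the growth of $u$.
Lemma \ref{lem2.3}, applied first to $f$ and then to a multiple of
$u^\lambda$, gives
\begin{equation}\label{4.3}
u\ge c\,\ell^{-b/2}\quad\text{and}\quad
\Phi^{\alpha/n}*u^\lambda\ge c\,\ell^{(N-\alpha-b\lambda)/2}
\quad\text{in }D_2.
\end{equation}
By the definition of $b$, it follows that
\[
(\Phi^{\alpha/n}*u^\lambda)u^\sigma
\ge c\,\ell^{(N-\alpha-b(\lambda+\sigma))/2}
=c\,\ell^{-(b+2)/2}\ge c\,Hu\quad\text{in }D_2.
\]
Outside $D_2$ we have $Hu=0$. Since $\lambda+\sigma>1$, a large multiple of
$u$ therefore satisfies \eqref{1.2} in $\R^n\times(0,1)$. Finally,
$\ell(2^{-j})\le\varepsilon_j$, so \eqref{4.3} gives
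$u(0,2^{-j})\ge cj\varphi(2^{-j})$ for all $j$.
\end{proof}

\begin{rem}\label{rem4.1}
The conclusion of Theorem \ref{thm1.3} also holds when $n\ge3$,
$\lambda<N/n$, and $\sigma>n/(n-2)$. This region meets the triangle between
the graphs of $g_\alpha$ and $G_\alpha$ when, for example, $n=4$ and
$\alpha<4$.

To see this, choose $m\ge1$ with $N/m\le(n-2)\sigma-n$. In the construction
above take $b=n-2$, replace $\ell(t)$ with $\min\{\ell(t),t^m/m\}$, and let
$u=\Phi+\Phi*f$. Since $\int f(x,t)\,dx\le C$, we have $f\in L^1$, and Step
1 with $q=1$ gives \eqref{1.1}. As before, $u\ge c\,\ell^{-(n-2)/2}$ in
$D_2$, so $u(0,t)\ne O(\varphi(t))$. Also $u\ge\Phi\ge c$ for
$|x|^2\le t<1$. Hence Lemma \ref{lem2.3}, with $\nu=0$ and $t$ in place of
$\ell(t)$, gives
$\Phi^{\alpha/n}*u^\lambda\ge ct^{N/2}\ge c\,\ell^{N/(2m)}$ in $D_2$. Thus
\[
(\Phi^{\alpha/n}*u^\lambda)u^\sigma\ge c\,\ell^{-n/2}\ge c\,Hu
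\quad\text{in }D_2,
\]
and again a large multiple of $u$ satisfies \eqref{1.2}. We do not settle
the rest of the triangle.
\end{rem}

\end{document}
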